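\documentclass[english,onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Iach}{\mathcal{I}}
\newcommand{\Xset}{\mathcal{X}}
\newcommand{\Fset}{\mathcal{F}}
\newcommand{\Est}{\mathsf{Est}}

\begin{document}

\title{Computing and Achieving the Information Rate of the ISI Channel in Subexponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Gaussian intersymbol interference (ISI) channel with $L$ taps and i.i.d. inputs from a finite constellation. The standard methods that evaluate or achieve its information rate to a prescribed accuracy run on a trellis whose size is exponential in $L$. For this reason, approximations such as the Shamai-Laroia expression are used on long channels. We prove that the exponential cost can be avoided on every channel and at every SNR. The rate can be computed to within $\varepsilon$, and approached to within $\varepsilon$ by a multistage receiver, with $\exp\{O((\frac{L}{\varepsilon}\log\frac{L}{\varepsilon})^{3/4})\}$ operations. For a block of $N$ symbols, $\exp\{O((N\log N)^{3/4})\}$ operations suffice to sample the posterior and to match the block error probability of the optimal sequence detector, up to a vanishing error. The constants do not depend on the taps or the SNR. The algorithm is a recursive list search in which, by time invariance, the cost of looking further ahead is cancelled by the shrinking of the list. Its analysis rests on a concentration inequality for the output likelihood that is uniform over all channels.
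\end{abstract}

\section{\label{sec:intro}Introduction and preliminaries}

Consider transmission over a Gaussian channel with intersymbol interference (ISI),
\begin{equation}
y_{k}=\sum_{i=0}^{L-1}h_{i}x_{k-i}+n_{k}.\label{eq:model}
\end{equation}
The symbols $x_k$ are drawn independently from a distribution $P$ whose support $\Xset$ has $M\geq2$ points. The noise samples $n_k$ are standard Gaussian and are independent of each other and of the symbols, so the SNR is absorbed in the taps $h_i$. We let symbols and outputs lie in $\mathbb{R}^{r}$ and take the taps to be $r\times r$ matrices. Thus $r=1$ is the real channel, and $r=2$ includes the complex one. We write $a_i^j$ for $(a_i,\ldots,a_j)$, and all logarithms are natural.

A block $x_1^N$ is sent after a known prefix. The contribution of the prefix can be subtracted from the output, so we set $x_k=0$ for $k\leq0$. Let $p_N$ be the density of $y_1^N$. The information rate of the channel is
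\begin{equation}
\Iach=\lim_{N\to\infty}\frac{I_N}{N},\qquad I_N\triangleq I(x_1^N;y_1^N)=E\log\frac{p(y_1^N|x_1^N)}{p_N(y_1^N)}.\label{eq:rate}
\end{equation}
The numerator in (\ref{eq:rate}) is an explicit Gaussian density. The difficulty lies in $p_N$, which is a sum of $M^N$ terms.

One line of work avoids this sum by comparing (\ref{eq:model}) with a memoryless channel. It includes the Shamai-Ozarow-Wyner bound \cite{sow}, the bounds of Jeong and Moon \cite{jm}, and the Shamai-Laroia expression \cite{sl}, which evaluates the scalar mutual information at the output SNR of the unbiased MMSE decision-feedback equalizer. Carmon and Shamai \cite{cs} disproved the conjecture that this expression always bounds the mutual information after equalization from below. They also gave numerical evidence that it can exceed $\Iach$, proved that it does not do so at high SNR, and derived other simple bounds. Such formulas are cheap to evaluate, but their error cannot be made as small as one wishes.

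A second line of work computes the sum on the channel trellis. The Viterbi and BCJR algorithms \cite{forney,bcjr} perform optimal detection. Applied to simulated data, the BCJR recursion gives $\Iach$ to any accuracy \cite{pss,alvkz}, and as part of a multistage decoder it achieves $\Iach$ \cite{pss,sps}. The trellis has $M^{L-1}$ states. For long channels one therefore turns to auxiliary channels with shorter memory \cite{alvkz,svs,rf}, to particle methods \cite{dl}, or to the M-algorithm \cite{am}; see \cite{zgyy} for a recent example. These methods often work well. To our knowledge, however, no method was known to come within a fixed $\varepsilon$ of $\Iach$ on all channels of length $L$ at a cost of $e^{o(L)}$.

There is some reason to suspect that an exponential cost is unavoidable. Linear Gaussian channels with dense random matrices have ranges of SNR in which optimal estimation is believed to take exponential time \cite{zk}, and a long ISI channel is also dense. Spatial coupling removes such ranges in specially designed random ensembles \cite{kru,djm}, but here the channel is given and deterministic. El Alaoui and Montanari \cite{em} showed that local algorithms are nearly optimal on amenable graphs. Their algorithm marginalizes exactly over a neighborhood, which for (\ref{eq:model}) again has cost exponential in $L$.

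In this paper we show that no ISI channel needs exponential time. Our main result (Theorem~\ref{thm:main}) is a randomized algorithm that evaluates $p_N(y_1^N)$ with expected relative error $\eta$ in at most
\begin{equation}
T(N,\eta)\triangleq\exp\left\{C\left(N\log\frac{N}{\eta}\right)^{3/4}\right\}\label{eq:T}
\end{equation}
operations. Here and below, $C$ denotes a constant that depends only on $M$ and $r$ and may change from line to line. Nothing is assumed about the taps or the SNR. In particular, spectral nulls of any depth are allowed.

At the same cost we obtain a posteriori probabilities, samples from the posterior, and a sequence detector whose error probability is within $\eta$ of the optimum (Theorem~\ref{thm:detect}). Taking $N$ of order $L/\varepsilon$, we then compute $\Iach$ to within $\varepsilon$ (Theorem~\ref{thm:compute}) and achieve $\Iach-\varepsilon$ (Theorem~\ref{thm:achieve}). The cost is $\exp\{O((L\log L)^{3/4})\}$ for fixed $\varepsilon$. It remains $e^{o(L)}$ for $\varepsilon=L^{-\alpha}$ with any $\alpha<1/3$.

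The idea is as follows. Cut the block into sections of $D$ symbols. Let $J_l$ be the information about one section that is contained in its own output and that of the next $l$ sections, given the earlier symbols. We draw a list of guesses for the first section and test them against more and more of the output. After the test with look-ahead $l-1$, only a fraction of about $e^{-J_{l-1}}$ of the guesses remain plausible. Testing one of these with look-ahead $l$ amounts to solving the original problem for the next $l$ sections. By time invariance and induction, this costs about $e^{J_{l-1}}$. The two factors cancel, so the total cost is about $e^{\max_l J_l}\leq M^D$. Fluctuations of the likelihoods add a factor of roughly $e^{\sqrt N}$ for each of the $N/D$ levels of recursion, and $D\approx N^{3/4}$ balances the two terms.

Several ingredients have precedents. Keeping the best candidates in a list is the principle of the M-algorithm \cite{am}, and giving more effort to fewer candidates is that of successive halving \cite{kks}. Look-ahead and nested likelihood estimates are familiar in sequential Monte Carlo \cite{lcl,nls}. Chatterjee and Diaconis \cite{cd} showed that importance sampling needs a sample whose size is the exponential of a divergence. Concentration of the log-likelihood is known for random CDMA channels at a fixed SNR \cite{km}. The new points are the cancellation described above, a concentration bound that does not depend on the channel, and an error analysis that survives the recursion.

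By an operation we mean a real arithmetic operation, a comparison, an evaluation of $\exp$ or $\log$, or a draw from a uniform or Gaussian distribution. The bounds on running time hold for every received vector. The bounds on error are averages over the channel output and the randomness of the algorithm.

Section~\ref{sec:conc} proves the concentration inequality. Section~\ref{sec:est} describes and analyzes the estimator of $p_N$. Section~\ref{sec:detect} applies it to detection, and Section~\ref{sec:rate} applies it to the information rate. Section~\ref{sec:end} closes with open questions.

\section{\label{sec:conc}Concentration of the output likelihood}

We first show that $\log p_N(y_1^N)$ fluctuates on the scale $\sqrt N$, however large the taps are. A Lipschitz estimate would give a constant that grows with the SNR. We use instead the fact that changing one symbol translates the output by a vector that does not depend on the other symbols.

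Write $\|Z\|_q=(E|Z|^q)^{1/q}$. We will use the following inequality of Rio \cite[Theorem 2.1]{rio}. If $d_1,d_2,\ldots$ are martingale differences and $q\geq2$, then
\begin{equation}
\Big\|\sum_t d_t\Big\|_q^2\leq(q-1)\sum_t\|d_t\|_q^2.\label{eq:rio}
\end{equation}

\begin{lem}
\label{lem:conc}For all taps, all $N$ and all $q\geq2$,
\begin{equation}
\left\|\log p_N(y_1^N)-E\log p_N(y_1^N)\right\|_q\leq Cq^{3/2}\sqrt N.
\end{equation}
\end{lem}
\begin{IEEEproof}
Abbreviate $y=y_1^N$ and $p=p_N$. The variable $F=\log p(y)$ is a function of the $2N$ independent variables $x_1,\ldots,x_N,n_1,\ldots,n_N$. Replace one of them by an independent copy, and let $y'$ and $F'$ be the new values of $y$ and $F$. The pair $(F,F')$ is exchangeable, so $\|F-F'\|_q\leq2\|(F-F')_+\|_q$.

Suppose first that $x_k$ is replaced by $x_k'$. Let $p(\cdot|\xi)$ be the output density given that the $k$th symbol equals $\xi$. Since the channel is linear, $p(y'|x_k')=p(y|x_k)$. Therefore
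\[
p(y')\geq P(x_k')\,p(y|x_k)=P(x_k')\frac{P(x_k|y)}{P(x_k)}\,p(y)\geq P(x_k')P(x_k|y)\,p(y),
\]
which gives
\begin{equation}
F-F'\leq\log\frac{1}{P(x_k')}+\log\frac{1}{P(x_k|y)}.
\end{equation}
Under any distribution on $M$ points, the points of probability below $e^{-t}$ have total mass at most $Me^{-t}$. Each term on the right thus exceeds $t$ with probability at most $Me^{-t}$, and has $q$-norm at most $\log M+q$.

Suppose next that $n_k$ is replaced by $n_k'$, and put $v=n_k'-n_k$. For a fixed $v$, the ratio $p(y')/p(y)$ is the posterior mean of $\exp(-\langle v,n_k\rangle-|v|^2/2)$ given $y$. By Jensen's inequality,
\begin{equation}
F-F'\leq|v|\,\big|E[n_k|y]\big|+|v|^2/2.
\end{equation}
Both $|v|$ and $|E[n_k|y]|$ have $2q$-norm at most $C\sqrt q$, so the right side has $q$-norm at most $Cq$.

In both cases $\|F-F'\|_q\leq Cq$. The $t$th difference of the Doob martingale of $F$ is a conditional expectation of $F-F'$, where the $t$th variable is the one replaced. It therefore obeys the same bound, and (\ref{eq:rio}) completes the proof.
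\end{IEEEproof}

Now let $N=mD$, and group the symbols and outputs into sections $X_1,\ldots,X_m$ and $Y_1,\ldots,Y_m$ of length $D$. For $\xi\in\Xset^D$, we write $P(\xi)$ for its product probability. For $1\leq a\leq b\leq m$, define the conditional densities
\begin{equation}
U_a=p(Y_a|X_1^a),\qquad V_{a,b}=p(Y_a^b|X_1^a),\qquad W_{a,b}=p(Y_a^b|X_1^{a-1}),
\end{equation}
and set $W_{a+1,a}=1$. An argument $\xi$ attached to one of these quantities means that the last conditioning section is set to $\xi$. The density $U_a$ is Gaussian and can be computed with $CN^2$ operations. Our target is $W_{1,m}=p_N(y_1^N)$. Causality gives the recursion
\begin{equation}
V_{a,b}(\xi)=U_a(\xi)W_{a+1,b}(\xi),\qquad W_{a,b}=\sum_{\xi\in\Xset^D}P(\xi)V_{a,b}(\xi).\label{eq:rec}
\end{equation}

Once the contribution of $X_1^{a-1}$ is subtracted, $Y_a^b$ is the output of (\ref{eq:model}) for a fresh block of $(b-a+1)D$ symbols. Hence
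\begin{equation}
J_l\triangleq E\log\frac{V_{a,a+l}}{W_{a,a+l}}=I(X_a;Y_a^{a+l}|X_1^{a-1})
\end{equation}
does not depend on $a$. It also satisfies
\begin{equation}
0\leq J_0\leq J_1\leq\cdots\leq J_{m-1}\leq D\log M.\label{eq:J}
\end{equation}

\begin{lem}
\label{lem:density}There is a constant $C_0\geq4$, depending only on $M$ and $r$, such that for all $a\leq b$ and $q\geq2$,
\begin{equation}
\Pr\left(\left|\log\frac{V_{a,b}}{W_{a,b}}-J_{b-a}\right|>C_0q^{3/2}\sqrt N\right)\leq e^{-q}.
\end{equation}
\end{lem}
\begin{IEEEproof}
By (\ref{eq:rec}), the logarithm equals $\log U_a+\log W_{a+1,b}-\log W_{a,b}$. Lemma~\ref{lem:conc} applies to each term, with all taps equal to zero in the case of $U_a$. The claim follows from Markov's inequality for the $q$th moment.
\end{IEEEproof}

\section{\label{sec:est}A recursive estimator of the likelihood}

In this section we construct the estimator of $p_N$. It depends on a short sequence of integers that describes the growth of $J_l$. We bound its cost for every such sequence and its error for the correct one. We then remove the need to know which sequence is correct.

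\subsection{The procedure and its cost}

Fix an integer $B\geq2$. A \emph{profile} is a sequence of integers
\begin{equation}
0=\kappa_{-1}\leq\kappa_0\leq\cdots\leq\kappa_{m-1}\leq\frac{D\log M}{\log B}.\label{eq:profile}
\end{equation}
By (\ref{eq:J}), $\kappa_l=\lfloor J_l/\log B\rfloor$ for $l\geq0$ defines a profile. We call it the \emph{matched} profile.

Given a profile and the received block, the procedure $\Est(a,b,X_1^{a-1})$ returns an estimate $\hat W_{a,b}$ of $W_{a,b}$. Its last argument is an arbitrary hypothesis about the earlier sections. Call $j=b-a$ the depth of the call. If $j=-1$, the procedure returns $1$. Otherwise it proceeds as follows.
\begin{enumerate}
\item Draw $S=B^{\kappa_j+4}$ independent candidates $\xi_1,\ldots,\xi_S$ from $P$ on $\Xset^D$, and put their indices on a list.
\item For $l=0,1,\ldots,j$, give every index $t$ on the list the score
\[
s_l(t)=U_a(\xi_t)\cdot\Est\big(a+1,a+l,(X_1^{a-1},\xi_t)\big),
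\]
using fresh randomness in every call. If $l<j$, keep only the $B^{\kappa_j-\kappa_l+7}$ indices with the highest scores, or all of them if there are fewer.
\item Return $\hat W_{a,b}=\frac1S\sum_t s_j(t)$, where the sum is over the indices still on the list.
\end{enumerate}
For the analysis, we imagine that $s_l(t)$ is generated for all $l$ and $t$, including the indices that have been dropped.

\begin{lem}
\label{lem:cost}For every profile, every received block and every hypothesis $X_1^{a-1}$, the procedure uses at most $CN^2M^DB^{9m}$ operations. Moreover, with expectations taken over its own randomness,
\begin{equation}
E\,s_l(t)\leq W_{a,a+l},\qquad E\,\hat W_{a,b}\leq W_{a,b}.\label{eq:subunbiased}
\end{equation}
\end{lem}
\begin{IEEEproof}
We prove (\ref{eq:subunbiased}) by induction on the depth. The first inequality follows from the induction hypothesis and (\ref{eq:rec}). The second follows from the first, because dropping indices only removes nonnegative terms.

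Let $T_j$ be one more than the largest number of scores computed by a call of depth $j$, counting those computed in recursive calls. Thus $T_{-1}=1$. At stage $l$ the list holds at most $B^{\kappa_j-\kappa_{l-1}+7}$ indices, and each of them triggers a call of depth $l-1$. Therefore
\begin{equation}
T_j\leq1+\sum_{l=0}^{j}B^{\kappa_j-\kappa_{l-1}+7}\,T_{l-1}.\label{eq:costrec}
\end{equation}
In terms of $u_j=T_jB^{-\kappa_j}$ the profile cancels, and (\ref{eq:costrec}) gives $u_j\leq2B^7\sum_{l=-1}^{j-1}u_l$. Each partial sum of the $u_l$ is then at most $1+2B^7\leq B^9$ times the previous one. It follows that $T_j\leq B^{\kappa_j}B^{9m}\leq M^DB^{9m}$. Drawing, scoring and selecting take $CN^2$ operations per score.
\end{IEEEproof}

\subsection{Accuracy}

The recursive calls are made under many hypotheses, and each call relies on further calls. A union bound over all of them would be too costly. Instead, we shrink the typical event of Lemma~\ref{lem:density} slightly, so that every hypothesis compatible with it keeps a non-negligible conditional probability of extending within it. The tool is a probabilistic form of the usual argument that deletes vertices of low degree from a graph. It is proved in the Appendix.

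\begin{lem}
\label{lem:core}Let $G_0$ be an event, let $\Fset_1,\ldots,\Fset_K$ be $\sigma$-algebras, and let $0<\tau\leq1$. There is an event $G\subseteq G_0$ with $\Pr(G)\geq\Pr(G_0)-K\tau$ such that, almost surely, each $\Pr(G|\Fset_i)$ is either zero or at least $\tau$.
\end{lem}

\begin{lem}
\label{lem:acc}Let $q\geq2$ and $\log B\geq C_0q^{3/2}\sqrt N$. With the matched profile,
\begin{equation}
E\left(1-\frac{\hat W_{1,m}}{W_{1,m}}\right)_+\leq m^2e^{-q}+\frac{4m^2}{B}+\frac{m3^m}{\sqrt B}.\label{eq:acc}
\end{equation}
\end{lem}
\begin{IEEEproof}
Let $G_0$ be the event that
\begin{equation}
B^{\kappa_{b-a}-1}\leq\frac{V_{a,b}}{W_{a,b}}\leq B^{\kappa_{b-a}+2}\label{eq:typical}
\end{equation}
for all $1\leq a\leq b\leq m$. By Lemma~\ref{lem:density}, $\Pr(G_0)\geq1-m^2e^{-q}$. Apply Lemma~\ref{lem:core} with $\tau=2/B$ to the $\sigma$-algebras
\[
\Fset_{a,b}=\sigma(X_1^{a-1},Y_1^b),\qquad1\leq b\leq m,\quad1\leq a\leq b+1.
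\]
There are at most $2m^2$ of them, so the resulting event $G$ satisfies
\begin{equation}
1-\Pr(G)\leq m^2e^{-q}+4m^2/B.\label{eq:PG}
\end{equation}
Put $g_{a,b}=\Pr(G|\Fset_{a,b})$. These functions have three properties, each holding almost surely.
\begin{itemize}
\item[(i)] If $g_{a,b}>0$, then $g_{a,b}\geq2/B$. This is the conclusion of Lemma~\ref{lem:core}.
\item[(ii)] If $a\leq c\leq b$ and $g_{a+1,b}>0$, then $g_{a+1,c}>0$ and (\ref{eq:typical}) holds for the pair $(a,c)$. Indeed, the event $A$ that one of these two conclusions fails belongs to $\Fset_{a+1,b}$ and meets $G$ in a null set. Hence $E[g_{a+1,b}1_A]=0$.
\item[(iii)] For $a\leq b$, we have $W_{a,b}\,g_{a,b}=\sum_\xi P(\xi)V_{a,b}(\xi)\,g_{a+1,b}(\xi)$. This is the tower property, since the conditional distribution of $X_a$ given $\Fset_{a,b}$ is $P(\xi)V_{a,b}(\xi)/W_{a,b}$.
\end{itemize}
There are finitely many input sequences. Each has positive probability and an everywhere positive output density. So for almost every received block, (i)--(iii) hold simultaneously for all input sequences. Fix such a block. Until the last step of the proof, expectations refer only to the randomness of the procedure.

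Let $e_j$ be the maximum of
\begin{equation}
E\left(1-\frac{\hat W_{a,a+j}}{W_{a,a+j}\,g_{a,a+j}}\right)_+\label{eq:ej}
\end{equation}
over all $a$ and all hypotheses $X_1^{a-1}$ with $g_{a,a+j}>0$, and let $e_j=0$ if there are none. Clearly $e_{-1}=0$. We bound $e_j$ by induction.

Fix a call of depth $j=b-a\geq0$ with $g_{a,b}>0$, and define
\[
R_t=\frac{V_{a,b}(\xi_t)\,g_{a+1,b}(\xi_t)}{W_{a,b}\,g_{a,b}},\qquad\bar R=\frac1S\sum_{t=1}^SR_t.
\]
The $R_t$ are i.i.d., and by (iii) they have mean $1$. By (i) and (ii), they lie in $[0,B^{\kappa_j+3}]$. The variance of $\bar R$ is therefore at most $B^{\kappa_j+3}/S=1/B$, and
\begin{equation}
E(1-\bar R)_+\leq B^{-1/2}.\label{eq:sampling}
\end{equation}

Next, condition on a value of $\xi_t$ with $R_t>0$. We bound the probability that $t$ is dropped at a stage $l<j$. By (ii), $g_{a+1,a+l}(\xi_t)>0$. The definition of $e_{l-1}$ and Markov's inequality then show that, except with probability $2e_{l-1}$,
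\begin{equation}
s_l(t)\geq\tfrac12V_{a,a+l}(\xi_t)\,g_{a+1,a+l}(\xi_t)\geq B^{\kappa_l-2}\,W_{a,a+l}.\label{eq:score}
\end{equation}
The second inequality uses (i) and (\ref{eq:typical}). The scores of the other indices are independent of $\xi_t$. By (\ref{eq:subunbiased}), each of them reaches the right side of (\ref{eq:score}) with probability at most $B^{2-\kappa_l}$. The expected number that do so is at most $SB^{2-\kappa_l}=B^{\kappa_j-\kappa_l+6}$. If (\ref{eq:score}) holds, $t$ can be dropped only when this number is at least $B^{\kappa_j-\kappa_l+7}$, which has probability at most $1/B$. Summing over the stages,
\begin{equation}
\Pr(t\text{ is dropped}\mid\xi_t)\leq\sum_{l=0}^{j-1}\left(2e_{l-1}+\frac1B\right).\label{eq:drop}
\end{equation}

For the last stage, put $\rho_t=s_j(t)/[V_{a,b}(\xi_t)g_{a+1,b}(\xi_t)]$. By definition, $E[(1-\rho_t)_+|\xi_t]\leq e_{j-1}$. The returned value satisfies
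\[
\frac{\hat W_{a,b}}{W_{a,b}\,g_{a,b}}\geq\frac1S\sum_{t:\,R_t>0}R_t\rho_t1_{\{t\text{ is kept}\}}
\geq\bar R-\frac1S\sum_{t:\,R_t>0}R_t\left[1_{\{t\text{ is dropped}\}}+(1-\rho_t)_+\right].
\]
Combining this with (\ref{eq:sampling}), (\ref{eq:drop}) and $ER_t=1$ gives
\[
e_j\leq B^{-1/2}+\frac jB+e_{j-1}+2\sum_{l=0}^{j-1}e_{l-1}\leq mB^{-1/2}+2\sum_{l=0}^{j-1}e_l.
\]
By induction, $e_j\leq m3^jB^{-1/2}$.

Finally, when $g_{1,m}>0$ we have
\[
1-\frac{\hat W_{1,m}}{W_{1,m}}=(1-g_{1,m})+g_{1,m}\left(1-\frac{\hat W_{1,m}}{W_{1,m}\,g_{1,m}}\right).
\]
Hence $E(1-\hat W_{1,m}/W_{1,m})_+\leq1-g_{1,m}+e_{m-1}$, and this also holds trivially when $g_{1,m}=0$. Averaging over the received block and using $Eg_{1,m}=\Pr(G)$ with (\ref{eq:PG}) proves (\ref{eq:acc}).
\end{IEEEproof}

\subsection{The main theorem}

The matched profile is unknown, but there are few enough profiles to try them all. By (\ref{eq:subunbiased}), a wrong profile cannot systematically overestimate the likelihood.

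\begin{thm}
\label{thm:main}There is a randomized algorithm with the following property. Given any taps, any $P$, any $0<\eta\leq1/2$ and the output $y_1^N$ of (\ref{eq:model}), it uses at most $T(N,\eta)$ operations and returns $\hat p\geq0$ such that
\begin{equation}
E\left|\frac{\hat p}{p_N(y_1^N)}-1\right|\leq\eta.\label{eq:main}
\end{equation}
\end{thm}
\begin{IEEEproof}
Let $c\geq3$ be a constant to be chosen, depending only on $M$ and $r$. Set
\[
q=c\log(N/\eta),\qquad D=\lceil(Nq)^{3/4}\rceil,\qquad B=\lceil\exp(C_0q^{3/2}\sqrt N)\rceil.
\]
It suffices to use $e^{CD}$ operations. If $D\geq N$, we sum over all $M^N$ input sequences. Assume from now on that $D<N$, which implies $q\leq D$. Let $m=\lfloor N/D\rfloor$. Then $m\leq N^{1/4}q^{-3/4}$, so $m\leq D$ and $m\log B\leq CD$.

We first treat a block of length $mD$, and write $p$ for its likelihood. By Lemma~\ref{lem:cost}, one run of $\Est$ takes $e^{CD}$ operations. Since $\log B\geq4qm$, we have $3^mB^{-1/2}\leq e^{-q}$. The right side of (\ref{eq:acc}) is therefore at most $6Ne^{-q}$.

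Let $\Pi$ be the number of profiles. Counting the monotone sequences in (\ref{eq:profile}) gives $\log\Pi\leq m+D\log M\leq(1+\log M)D$. For each profile, run $\Est$ independently
\[
A=1+\lceil8(1+\log\Pi)/\eta\rceil\leq CN/\eta
\]
times and record the smallest result. Let $\hat p$ be the largest of the recorded values. The total cost is still $e^{CD}$.

Considering only the matched profile, Lemma~\ref{lem:acc} gives
\[
E(1-\hat p/p)_+\leq6ANe^{-q}\leq C\frac{N^2}{\eta}\left(\frac\eta N\right)^c.
\]
The constant here does not depend on $c$, and $\eta/N\leq1/2$. We choose $c$ so that the right side is at most $\eta/2$.

In the other direction, (\ref{eq:subunbiased}) and Markov's inequality give $\Pr(\hat p>up)\leq\Pi u^{-A}$ for $u\geq1$. Thus
\[
E(\hat p/p-1)_+\leq\frac\eta4+\Pi\int_{1+\eta/4}^\infty u^{-A}\,du\leq\frac\eta4+\frac{\Pi e^{-(A-1)\eta/8}}{A-1}\leq\frac\eta2.
\]
This proves (\ref{eq:main}) for a block of length $mD$.

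For the full block, let $N'=N-mD<D$. For $z\in\Xset^{N'}$, let $y^{(z)}$ denote the last $mD$ outputs after subtracting the contribution of the hypothesis $x_1^{N'}=z$. Then
\begin{equation}
p_N(y_1^N)=\sum_zP(z)\,p(y_1^{N'}|z)\,p_{mD}(y^{(z)}).\label{eq:split}
\end{equation}
Replace each $p_{mD}(y^{(z)})$ by its estimate $\hat p_z$, which multiplies the cost by at most $M^D$. The relative error of the sum is at most
\begin{equation}
\sum_zP(z|y_1^N)\left|\frac{\hat p_z}{p_{mD}(y^{(z)})}-1\right|.\label{eq:avg}
\end{equation}
The expectation of (\ref{eq:avg}) equals the expected relative error at the transmitted value $z=x_1^{N'}$. At that value, $y^{(z)}$ has density $p_{mD}$. The expectation is therefore at most $\eta$.
\end{IEEEproof}

Time invariance is used in an essential way. For a general channel matrix, the numbers $J_l$ would depend on the position $a$. The exponent of the list size in (\ref{eq:costrec}) would then no longer cancel the exponent of the cost of the recursive call.

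\section{\label{sec:detect}Optimal detection}

We now turn likelihoods into decisions. Define the a posteriori probabilities
\begin{equation}
\pi_k(\xi)=\Pr(x_k=\xi\mid x_1^{k-1},y_1^N),\qquad\xi\in\Xset,
\end{equation}
and let $d_{\mathrm{TV}}$ denote total variation distance.

\begin{thm}
\label{thm:detect}For every channel (\ref{eq:model}) and every $0<\eta\leq1/2$, each of the following tasks can be performed with $T(N,\eta)$ operations.
\begin{enumerate}
\item Given $x_1^{k-1}$ and $y_1^N$, compute a distribution $\hat\pi_k$ with $E\,d_{\mathrm{TV}}(\hat\pi_k,\pi_k)\leq\eta$.
\item Given $y_1^N$, draw $\tilde x_1^N$ so that the law of $(\tilde x_1^N,y_1^N)$ is within $\eta$ in total variation of the law of $(x_1^N,y_1^N)$.
\item Given $y_1^N$, detect $x_1^N$ with a block error probability that exceeds that of the MAP sequence detector by at most $\eta$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
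If $\log(N/\eta)\geq N^{1/3}$, exhaustive summation is within the budget. Otherwise, enlarging $C$ in (\ref{eq:T}) absorbs any factor polynomial in $N/\eta$, both in the number of calls to Theorem~\ref{thm:main} and in their accuracy.

For the first task, note that $\pi_k(\xi)$ is proportional to $P(\xi)\,p(y_k|x_1^{k-1},\xi)\,p_{N-k}(y^{(\xi)})$. Here $y^{(\xi)}$ is $y_{k+1}^N$ with the contribution of $(x_1^{k-1},\xi)$ subtracted, and $p_0=1$. Replace the last factor by its estimate $\hat p_\xi$ and normalize. If all the estimates vanish, take $\hat\pi_k$ uniform. Put $w(\xi)=\pi_k(\xi)\hat p_\xi/p_{N-k}(y^{(\xi)})$. As in (\ref{eq:avg}), $E\|w-\pi_k\|_1\leq\eta$. Normalizing $w$ at most doubles its $\ell^1$ distance from $\pi_k$, which proves the claim.

For the second task, draw $\tilde x_1,\ldots,\tilde x_N$ in turn from the estimates $\hat\pi_k$, computed with accuracy $\eta/N$ and with the symbols already drawn as the past. Couple this sampler step by step with the exact one, which uses $\pi_k$. The path of the exact sampler has the same joint law with $y_1^N$ as the transmitted sequence. So the probability that the two samplers first disagree at step $k$ is at most $\eta/N$.

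For the third task, put $\delta=\eta/3$ and $A=\lceil\delta^{-1}\log(1/\delta)\rceil$. Draw $A$ samples, each with accuracy $\delta/A$, and output the one that maximizes $P(\tilde x_1^N)p(y_1^N|\tilde x_1^N)$. Let $\pi^*$ be the largest posterior probability of a sequence, so that the MAP detector succeeds with probability $E\pi^*$. When $\pi^*\geq\delta$, a set of $A$ exact samples misses the maximizer with probability at most $(1-\delta)^A\leq\delta$. With exact samples, the detector therefore succeeds with probability at least $E\pi^*-2\delta$. The approximate samples reduce this by at most $\delta$.
\end{IEEEproof}

The length $L$ does not appear in Theorems~\ref{thm:main} and \ref{thm:detect}. When $N$ is proportional to $L$, they replace the cost $e^{\Theta(L)}$ of the trellis algorithms by $\exp\{O((L\log L)^{3/4})\}$.

\section{\label{sec:rate}Computing and achieving the information rate}

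To pass from blocks to the rate, we use the standard fact that a block of length $O(L/\varepsilon)$ already determines $\Iach$ to within $\varepsilon$. We include the proof to make clear that this is uniform in the SNR.

\begin{lem}
\label{lem:window}For every $N$,
\begin{equation}
\frac{I_N}{N}\leq\Iach\leq\frac{I_N+(L-1)\log M}{N}.
\end{equation}
\end{lem}
\begin{IEEEproof}
Split a block into two parts of lengths $N$ and $N'$. The chain rule gives $I_{N+N'}\geq I_N+I_{N'}$. Now let $s$ consist of the last $\min(N,L-1)$ symbols of the first part. Given $s$, the input-output pairs of the two parts are independent. Therefore
\[
I_{N+N'}\leq H(s)+I(x_1^N;y_1^N|s)+I_{N'}\leq(L-1)\log M+I_N+I_{N'}.
\]
Thus $I_N$ is superadditive and $I_N+(L-1)\log M$ is subadditive. Fekete's lemma gives both bounds.
\end{IEEEproof}

For $0<\varepsilon\leq1/2$, write
\begin{equation}
T^*(L,\varepsilon)=\exp\left\{C\left(\frac L\varepsilon\log\frac L\varepsilon\right)^{3/4}\right\}.
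\end{equation}

\subsection{Computing the rate}

We follow the simulation method of \cite{pss,alvkz}, with Theorem~\ref{thm:main} in place of the forward recursion on the trellis.

\begin{thm}
\label{thm:compute}There is a randomized algorithm that, given any $L$ taps, any $P$ and any $0<\varepsilon\leq1/2$, uses at most $T^*(L,\varepsilon)$ operations and returns $\hat{\Iach}$ with
\begin{equation}
\Pr\big(|\hat{\Iach}-\Iach|>\varepsilon\big)\leq\varepsilon.
\end{equation}
\end{thm}
\begin{IEEEproof}
Take $N=\lceil3L\log M/\varepsilon\rceil$. By Lemma~\ref{lem:window}, $|\Iach-I_N/N|\leq\varepsilon/3$. Simulate $A$ independent blocks, and let $\hat{\Iach}$ be the average of $N^{-1}\log[p(y_1^N|x_1^N)/\hat p]$ over them. Each $\hat p$ is computed by Theorem~\ref{thm:main} with $\eta=\varepsilon/(4A)$.

If $\hat p$ were exact, the average would have mean $I_N/N$. By Lemma~\ref{lem:conc}, its variance would be at most $C/(NA)$. Since $N\varepsilon\geq1$, Chebyshev's inequality shows that some $A\leq C/\varepsilon^2$ makes the probability of a deviation above $\varepsilon/3$ at most $\varepsilon/2$.

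By (\ref{eq:main}), all $A$ estimates are within a factor of $2$ of the true likelihoods, except with probability $2A\eta=\varepsilon/2$. In that case they change the average by at most $(\log2)/N\leq\varepsilon/3$. The total cost is $A\cdot T(N,\eta)\leq T^*(L,\varepsilon)$.
\end{IEEEproof}

\subsection{Achieving the rate}

We use the multilevel scheme of \cite{pss,sps}. Data are sent in frames of $N$ symbols, and each frame is preceded by $L-1$ known symbols. For each $k$, the $k$th symbols of the frames form a codeword of a separate code. The $N$ codes are decoded in order. When the $k$th code is reached, $x_1^{k-1}$ is known in every frame, and a detector supplies $\hat\pi_k$ for that frame.

With i.i.d. random codes, the channel from $x_k$ to $\hat\pi_k$ is memoryless across frames. The scheme therefore supports every rate below
\begin{equation}
R=\frac{1}{N+L-1}\sum_{k=1}^NI(x_k;\hat\pi_k).\label{eq:R}
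\end{equation}
The ISI is handled entirely by the detector, and the decoders see only memoryless channels.

\begin{thm}
\label{thm:achieve}For every channel with $L$ taps, every $P$ and every $0<\varepsilon\leq1/2$, there are a frame length $N$ and a detector using at most $T^*(L,\varepsilon)$ operations per frame for which $R\geq\Iach-\varepsilon$.
\end{thm}
\begin{IEEEproof}
Take $N=\lceil4L\log M/\varepsilon\rceil$, and compute $\hat\pi_k$ by Theorem~\ref{thm:detect} with accuracy $\eta$. Let $Z$ consist of $x_1^{k-1}$, $y_1^N$ and the randomness of the detector. Given $Z$, the symbol $x_k$ has law $\pi_k$. By maximal coupling, there is a variable $x'$ with law $\hat\pi_k$ given $Z$ such that $\Pr(x'\neq x_k)\leq\eta$.

By Fano's inequality, $H(x_k|x')$ and $H(x'|x_k)$ are both at most $f=H_b(\eta)+\eta\log M$, where $H_b$ is the binary entropy function. Hence
\[
H(x_k|\hat\pi_k)\leq H(x'|\hat\pi_k)+f=H(x'|Z)+f\leq H(x_k|x_1^{k-1},y_1^N)+2f.
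\]
Summing over $k$ gives $\sum_kI(x_k;\hat\pi_k)\geq I_N-2Nf$. Using Lemma~\ref{lem:window} and $\Iach\leq\log M$, we obtain
\[
R\geq\frac{N\Iach-(L-1)\log M}{N+L-1}-2f\geq\Iach-\frac{2(L-1)\log M}{N}-2f\geq\Iach-\frac\varepsilon2-2f.
\]
The choice $\eta=\varepsilon^2/C$ makes $2f\leq\varepsilon/2$. The cost per frame is $N\cdot T(N,\eta)\leq T^*(L,\varepsilon)$.
\end{IEEEproof}

\section{\label{sec:end}Conclusion}

We have shown that the exponential size of the trellis is not an inherent cost of the ISI channel. For every constellation, impulse response and SNR, the information rate can be both evaluated and achieved in time subexponential in the channel length. Blocks whose length is comparable to that of the channel can be detected with nearly optimal error probability in subexponential time as well. The proof uses no model for the taps and no Gaussian approximation of the residual interference. It needs only that the channel is causal, linear and time invariant.

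The result is one of complexity theory. We have not optimized the constants, and the algorithm as stated is not a practical substitute for the trellis at the lengths where the latter can be run. Its accuracy is guaranteed for outputs produced by the channel, and not for arbitrary received vectors. It also does not decide when the Shamai-Laroia expression is a lower bound on $\Iach$, although it allows the gap between the two to be estimated to any fixed accuracy at subexponential cost.

The main question left open is whether, for fixed $\varepsilon$, the cost can be made polynomial in $L$. The exponent $3/4$ arises because a fluctuation of order $\sqrt N$ is paid at every level of the recursion. A sharper treatment of these fluctuations might lower it. Polynomial time, however, seems to need a different idea, since our recursion also pays at least a constant factor at each level.

\appendices

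\section{Proof of Lemma \ref{lem:core}}

Visit the $\sigma$-algebras cyclically, and let $i(t)$ be the index visited at step $t=1,2,\ldots$. Define
\[
A_t=\left\{0<\Pr(G_{t-1}|\Fset_{i(t)})<\tau\right\},\qquad G_t=G_{t-1}\setminus A_t,\qquad G=\bigcap_tG_t.
\]
Since $A_t\in\Fset_{i(t)}$, the probability lost at step $t$ is
\[
\Pr(G_{t-1}\cap A_t)=E\left[1_{A_t}\Pr(G_{t-1}|\Fset_{i(t)})\right]\leq\tau\Pr(A_t).
\]
For every $u\geq t$, the conditional probability $\Pr(G_u|\Fset_{i(t)})$ vanishes on $A_t$. The sets $A_t$ that belong to the same index $i$ are therefore disjoint up to null sets. Each index thus accounts for a total loss of at most $\tau$, and $\Pr(G)\geq\Pr(G_0)-K\tau$.

Fix an index $i$. Whenever $i(t)=i$, the variable $\Pr(G_t|\Fset_i)$ takes values in the closed set $\{0\}\cup[\tau,1]$. These variables decrease almost surely to $\Pr(G|\Fset_i)$, so the limit takes values in the same set. \hfill$\blacksquare$

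\end{document}
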